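\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\triv}{triv}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pk}{\mathcal{P}_k(\delta)}

\title[Partition algebras as centralizers: a short proof]
{A short proof that semi-simple partition algebras
are centralizers for rook monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

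\begin{abstract}
Mazorchuk and Srivastava realized every semi-simple complex partition
algebra $\Pk$ as the centralizer of a representation of the rook monoid
$R_n$, where $n\geq k$, and showed that the action map stays surjective
for $n<k$. Their proof is a computation with characters. We deduce the
theorem from two observations: the centralizer has a basis indexed by
the diagrams of rank at most $n$, and the span of these diagrams meets
the kernel of the action in a nilpotent ideal. Neither characters nor
simple modules are needed. We also show that the representation in
question is an iterated restriction-induction of the trivial module
precisely when $n\geq k$.
\end{abstract}

\keywords{partition algebra; rook monoid; centralizer; induction;
restriction}
\maketitle

\section{Introduction}

A duality of Schur--Weyl type describes the centralizer of an action by
means of a second algebra, which often has a basis of diagrams. For the
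symmetric group $S_n$ acting on $(\C^n)^{\otimes k}$, this is the
partition algebra $\Pk$ of Jones and Martin, taken at $\delta=n$, see
\cite{Jo,Ma94,HR}. The tensor space here can be produced from the
trivial module by restricting to $S_{n-1}$ and inducing back, $k$ times
in a row.

In \cite{MS}, Mazorchuk and Srivastava apply the same procedure to the
rook monoid $R_n$, which gives
\begin{displaymath}
W_{k,n}:=(\Ind^{R_n}_{R_{n-1}}\circ\Res^{R_n}_{R_{n-1}})^k(\C_{\triv}).
\end{displaymath}
They work with an explicit model of this module, which we call $U_{k,n}$.
Its basis consists of set-partitions of $\{1,\dots,k\}$ in which some
parts carry distinct labels from $\{1,\dots,n\}$. Using this basis, they
define, for each $\delta\in\C$, an action map
\begin{displaymath}
\varphi:\Pk\to\End_{R_n}(U_{k,n}).
\end{displaymath}
Their main result, \cite[Theorem~4.12]{MS}, says that $\varphi$ is
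surjective whenever $\Pk$ is semi-simple, and that the converse holds if
$n\geq k$ and $\delta\neq0$.

The proof in \cite{MS}, which is the only one we know of, computes a
bitrace. It relies on the classification of simple modules, on
Halverson's character theory for $\Pk$ from \cite{Ha}, and on the duality
between $R_n$ and the dual symmetric inverse monoid from \cite{KM}. It
also involves a description of the set-partitions fixed by a permutation,
and a formula for the characters of $\Pk$ in terms of those of a family
of subalgebras.

The purpose of this note is to prove the theorem without any of these
tools, see Theorem~\ref{thm:main}. Let $J_r\subset\Pk$ be spanned by the
diagrams with at most $r$ propagating parts. Counting orbits, we find that
$\dim\End_{R_n}(U_{k,n})=\dim J_n$. Cutting a diagram into two halves, we
find that $J_r\ker(\varphi)\subset J_{r-1}$, for $r\leq n$. Thus
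$J_n\cap\ker(\varphi)$ is nilpotent. In the semi-simple case it is
therefore zero, and $\varphi$ is onto. The converse follows from the same
count, and the assumption $\delta\neq0$ is not needed for it.

Two points in \cite{MS} require correction. First, the identification of
$W_{k,n}$ with $U_{k,n}$ in \cite[Theorem~4.1]{MS} is valid exactly for
$n\geq k$, see Proposition~\ref{prop:ind}. For $n<k$, the main theorem
has to be read as a statement about $U_{k,n}$, the space on which
$\varphi$ is defined, since it can fail for $W_{k,n}$, see
Example~\ref{ex:small}. We prove it for $U_{k,n}$ with arbitrary $n$ and
$k$. Second, the formula \cite[(4.3.1)]{MS} for the action contains a
refinement condition which has to be omitted in order to get an action,
see Example~\ref{ex:action}.

The module $U_{k,n}$ and the idea of acting on it by concatenation come
from \cite{MS}, and our techniques have classical origins. The orbit
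count imitates the one used by Jones for $S_n$, see \cite{Jo} and
\cite[Section~3]{HR}. The ideals $J_r$ and the modules of half-diagrams
go back to Martin \cite{Ma94,Ma96}. The nilpotency argument is a standard
device for semigroup algebras and cellular algebras. Its closest relatives
are the semi-simplicity criteria of Munn \cite{Mu}, of Graham and Lehrer
\cite[Theorem~3.8]{GL} and of Wilcox \cite[Theorem~15]{Wi}. The
idempotents in Subsection~\ref{s:rook} are those used by Solomon
\cite{So}. Our proofs do not depend on the results of these papers.

Section~\ref{s:prelim} fixes notation. Section~\ref{s:main} compares
$U_{k,n}$ with $W_{k,n}$ and proves the main theorem. In
Section~\ref{s:further}, we recover the bimodule decomposition from
\cite{MS}, now for every $\delta$, and justify the two corrections.

\section{Preliminaries}\label{s:prelim}

All algebras are finite dimensional over $\C$. Such an algebra is
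semi-simple if and only if it has no non-zero nilpotent two-sided ideal.
We fix $\delta\in\C$ and $n\geq1$, and write $[m]=\{1,\dots,m\}$.

\subsection{Partition algebras}

For finite sets $A$ and $B$, an {\em $(A,B)$-diagram} is a set-partition
of the disjoint union of a top row $A$ and a bottom row $B$. Its
{\em rank} is the number of {\em propagating} parts, that is, of parts
which meet both rows. Interchanging the rows of $d$ gives a
$(B,A)$-diagram $d^*$.

Stack an $(A,B)$-diagram $d_1$ on a $(B,C)$-diagram $d_2$. The connected
components of the stack cut out an $(A,C)$-diagram $d_1\circ d_2$. We set
$d_1d_2:=\delta^c(d_1\circ d_2)$, where $c$ counts the components
contained in the middle row and $\delta^0=1$, and extend bilinearly. This
product is associative, as both bracketings of a triple product are read
off from the same stack. A component which joins $A$ to $C$ contains a
propagating part of each factor, so
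\begin{equation}\label{eq:rank}
\rank(d_1\circ d_2)\leq\min\{\rank(d_1),\rank(d_2)\}.
\end{equation}

The {\em partition algebra} $\Pk$ has the $([k],[k])$-diagrams as a basis.
In examples, we mark bottom vertices with primes. By \eqref{eq:rank}, the
diagrams of rank at most $r$ span a two-sided ideal $J_r$. We have
$J_{-1}=0$ and $J_r=\Pk$, for $r\geq k$.

\subsection{Rook monoids}\label{s:rook}

The {\em rook monoid} $R_n$ consists of all injective partial maps from
$[n]$ to $[n]$, under composition. It is generated by $S_n$ and the
commuting idempotents $p_1,\dots,p_n$, where $p_i$ is the identity map
of $[n]\setminus\{i\}$. We view $R_{n-1}$ as the submonoid of all
$\sigma$ such that $\sigma(n)=n$. We write $\Res$ for restriction to
$R_{n-1}$ and $\Ind$ for $\C[R_n]\otimes_{\C[R_{n-1}]}-$.

For $m\in\{n-1,n\}$ and $A\subset[m]$, consider the idempotent
\begin{displaymath}
\eta^m_A:=\prod_{i\in A}(1-p_i)\prod_{i\in[m]\setminus A}p_i\in\C[R_m].
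\end{displaymath}
Multiplying by $1=(1-p_n)+p_n$, we see that $\eta^{n-1}_A$ is the sum of
the orthogonal idempotents $\eta^n_{A\cup\{n\}}$ and $\eta^n_A$. Hence,
for $A\subset[n-1]$,
\begin{equation}\label{eq:ind}
\Ind\big(\C[R_{n-1}]\eta^{n-1}_A\big)\cong\C[R_n]\eta^{n-1}_A
=\C[R_n]\eta^n_{A\cup\{n\}}\oplus\C[R_n]\eta^n_A.
\end{equation}

\subsection{Labeled set-partitions}\label{s:labeled}

For $k\geq0$, let $X_k$ be the set of all set-partitions of $[k]$ in
which some of the parts (possibly none) carry a label from $[n]$, with no
label used twice. Denote by $L(x)$ the set of labels used in $x$, and by
$U_{k,n}$ the vector space with basis $X_k$. If $\sigma\in R_n$ is defined
on all of $L(x)$, let $\sigma x$ be the result of replacing each label
$i$ by $\sigma(i)$. Otherwise, let $\sigma x=0$. This makes $U_{k,n}$ an
$R_n$-module.

This is the module with basis \cite[(4.2.1)]{MS}. There $x$ is written as
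$(e_{i_1}\otimes\dots\otimes e_{i_k},\mathcal{D})$, where $\mathcal{D}$
is the set of unlabeled parts, and $i_j$ is the label of the part
containing $j$, or $0$ if this part has no label.

Let $U_A$ be the span of all $x$ with $L(x)=A$, so that
$U_{k,n}=\bigoplus_{A\subset[n]}U_A$. Joining each label to its part, we
identify these $x$ with the $(A,[k])$-diagrams of rank $|A|$. Thus $U_A$
is the span of all $(A,[k])$-diagrams modulo the span of those of rank
less than $|A|$. By \eqref{eq:rank}, this quotient is a right
$\Pk$-module. Explicitly,
\begin{equation}\label{eq:act}
x\cdot d=
\begin{cases}
xd,&\text{if }\rank(x\circ d)=|L(x)|;\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
An element of $R_n$ either annihilates $U_A$ or merely renames the top
vertices, so the two actions commute. Writing endomorphisms on the right,
we obtain the algebra homomorphism
\begin{displaymath}
\varphi:\Pk\to\End_{R_n}(U_{k,n}).
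\end{displaymath}

\section{Main results}\label{s:main}

\subsection{Iterated restriction-induction}

We compare $W_{k,n}$ with $U_{k,n}$ one orbit at a time.

\begin{lemma}\label{lem:orbit}
Let $m\in\{n-1,n\}$, $x\in X_k$ and $A=L(x)\cap[m]$. Then the
$R_m$-module $\C[R_m]x$ has the orbit $S_mx$ as a basis and is isomorphic
to $\C[R_m]\eta^m_A$.
\end{lemma}

\begin{proof}
Put $\eta=\eta^m_A$ and let $\sigma\in R_m$. If $\sigma$ is undefined at
some $i\in A$, then $\sigma\eta=\sigma p_i\eta=0$. Otherwise, $\sigma\eta$
depends only on $\sigma|_A$, because of the factors $p_i$ with
$i\in[m]\setminus A$. So $\C[R_m]\eta$ has a spanning family indexed by
the injections $A\to[m]$. As $\eta x=x$, the homomorphism $a\mapsto ax$
maps $\C[R_m]\eta$ onto $\C[R_m]x$. It sends our spanning family
bijectively to the linearly independent set $S_mx$.
\end{proof}

\begin{proposition}\label{prop:ind}
If $n\geq k$, then $W_{k,n}\cong U_{k,n}$. If $n<k$, then $W_{k,n}$ is
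isomorphic to a proper direct summand of $U_{k,n}$.
\end{proposition}

\begin{proof}
For $x\in X_k$, define $x^+\in X_{k+1}$ by adding $k+1$ to the part
labeled $n$. If there is no such part, we create the part $\{k+1\}$ and
label it by $n$. Define $x^-$ by erasing the label $n$ from $x^+$. For
$A=L(x)\cap[n-1]$, we have $L(x^+)=A\cup\{n\}$ and $L(x^-)=A$. Therefore
Lemma~\ref{lem:orbit} and \eqref{eq:ind} give
\begin{equation}\label{eq:step}
\Ind(\C[R_{n-1}]x)\cong\C[R_n]x^+\oplus\C[R_n]x^-.
\end{equation}
The maps $x\mapsto x^\pm$ are $S_{n-1}$-equivariant bijections from $X_k$
onto the sets
\begin{align*}
Y^+&=\{y\in X_{k+1}\mid\text{the part containing $k+1$ is labeled $n$}\},\\
Y^-&=\{y\in X_{k+1}\mid\text{the part containing $k+1$ is unlabeled
and }n\notin L(y)\}.
\end{align*}
Two elements of $Y^+\sqcup Y^-$ in the same $S_n$-orbit differ only by a
renaming of labels from $[n-1]$, so they lie in the same $S_{n-1}$-orbit.
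Now sum \eqref{eq:step} over representatives of the $S_{n-1}$-orbits in
$X_k$. This identifies $\Ind\Res(U_{k,n})$ with the direct summand of
$U_{k+1,n}$ spanned by the $S_n$-orbits which meet $Y^+\sqcup Y^-$.

An orbit misses $Y^+\sqcup Y^-$ exactly when its elements use all $n$
labels and leave the part containing $k+1$ unlabeled. Such elements exist
if and only if $k+1>n$. Since $U_{0,n}=\C_{\triv}$, both claims follow by
induction on $k$.
\end{proof}

\subsection{The centralizer}

Call $(x,y)\in X_k\times X_k$ a {\em matched pair} if $L(x)=L(y)$. For
such a pair, the product $x^*y$ is a single diagram in $\Pk$, of rank
$|L(y)|$. It is obtained by placing $x$ in the top row and $y$ in the
bottom row, joining parts with equal labels and forgetting the labels.
For instance, writing labels as subscripts,
\begin{displaymath}
x=\{\{1,3\}_2,\{2\}\},\qquad y=\{\{1\},\{2,3\}_2\},\qquad
x^*y=\{\{1,3,2',3'\},\{2\},\{1'\}\}.
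\end{displaymath}

\begin{lemma}\label{lem:cent}
Set $E=\End_{R_n}(U_{k,n})$.
\begin{enumerate}[$($a$)$]
\item\label{cent.a} The map $(x,y)\mapsto x^*y$ induces a bijection from
the $S_n$-orbits of matched pairs to the diagrams of rank at most $n$.
\item\label{cent.b} The algebra $E$ is semi-simple and $\dim E=\dim J_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
To write a diagram as $x^*y$ is to give its propagating parts distinct
labels from $[n]$. This can be done if and only if the rank is at most
$n$, and $S_n$ permutes the ways of doing it transitively. This
proves~\eqref{cent.a}.

Let $f$ be a linear operator on $U_{k,n}$, with matrix $(f_{x,y})$ in the
basis $X_k$. The element $p_i$ annihilates $x$ if $i\in L(x)$ and fixes
$x$ otherwise. So $f$ commutes with all $p_i$ if and only if its matrix
is supported on matched pairs. It commutes with $S_n$ if and only if its
matrix is constant on $S_n$-orbits of pairs. Hence $\dim E$ is the number
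of orbits of matched pairs, which equals $\dim J_n$ by~\eqref{cent.a}.

Both conditions are preserved by the conjugate transposition
$f\mapsto f^\dagger$. If $f$ lies in a nilpotent ideal of $E$, then so does
$ff^\dagger$. Thus $\sum|f_{x,y}|^2=\mathrm{tr}(ff^\dagger)=0$ and $f=0$.
Therefore $E$ is semi-simple.
\end{proof}

\subsection{Partition algebras as centralizers}

\begin{theorem}\label{thm:main}
Let $k,n\geq1$ and $\delta\in\C$.
\begin{enumerate}[$($a$)$]
\item\label{main.a} If $\Pk$ is semi-simple, then
$\varphi:\Pk\to\End_{R_n}(U_{k,n})$ is surjective. More precisely, its
restriction to $J_n$ is bijective.
\item\label{main.b} Assume $n\geq k$, so that $U_{k,n}\cong W_{k,n}$.
Then $\varphi$ is surjective if and only if $\Pk$ is semi-simple, and in
this case it gives an isomorphism $\Pk\cong\End_{R_n}(W_{k,n})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K=\ker(\varphi)$. Take $a\in K$ and a diagram $d$ of rank $r\leq n$.
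By Lemma~\ref{lem:cent}\eqref{cent.a}, we have $d=x^*y$ with $|L(y)|=r$.
The equality $y\cdot a=0$ means that $ya$ is a linear combination of
diagrams of rank less than $r$. By \eqref{eq:rank}, so is $da=x^*(ya)$.
Thus
\begin{displaymath}
J_rK\subset J_{r-1},\qquad\text{for }0\leq r\leq n,
\end{displaymath}
and hence $(J_n\cap K)^{n+2}\subset J_nK^{n+1}\subset J_{-1}=0$.

If $\Pk$ is semi-simple, the nilpotent ideal $J_n\cap K$ is zero. Then
$\varphi$ embeds $J_n$ into $\End_{R_n}(U_{k,n})$, and the dimensions
agree by Lemma~\ref{lem:cent}\eqref{cent.b}. This proves~\eqref{main.a}.

If $n\geq k$, then $J_n=\Pk$. By Lemma~\ref{lem:cent}\eqref{cent.b}, a
surjective $\varphi$ is then an isomorphism onto a semi-simple algebra.
Together with \eqref{main.a} and Proposition~\ref{prop:ind}, this
proves~\eqref{main.b}.
\end{proof}

\section{Further remarks}\label{s:further}

\subsection{The bimodule decomposition}

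The decomposition obtained from the bitrace in \cite[Theorem~4.11]{MS}
was not needed above, but it can also be seen directly. For
$0\leq r\leq\min\{n,k\}$, let $\mathbb{L}_r\subset R_n$ be the set of all
injections $[r]\to[n]$. Its span is an $R_n$-$S_r$-bimodule under
composition, where a composite not defined on all of $[r]$ counts as
zero. For $\lambda\vdash r$, with Specht module $S^\lambda$, set
\begin{displaymath}
R_n^\lambda:=\C[\mathbb{L}_r]\otimes_{S_r}S^\lambda
\qquad\text{and}\qquad
\mathcal{P}_k^\lambda:=(S^\lambda)^*\otimes_{S_r}U_{[r]}.
\end{displaymath}
These are the usual constructions of the simple $R_n$-modules and of the
right standard $\Pk$-modules.

\begin{proposition}\label{prop:bimod}
For every $\delta\in\C$, there is an isomorphism of $R_n$-$\Pk$-bimodules
\begin{displaymath}
U_{k,n}\cong\bigoplus_{r=0}^{\min\{n,k\}}\bigoplus_{\lambda\vdash r}
R_n^\lambda\otimes\mathcal{P}_k^\lambda.
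\end{displaymath}
\end{proposition}

\begin{proof}
The group $S_r$ acts freely on $\mathbb{L}_r$, with one orbit for each
possible image $A$. An injection $\tau$ with image $A$ maps $U_{[r]}$
bijectively onto $U_A$. So $\tau\otimes u\mapsto\tau u$ is a bimodule
isomorphism from $\C[\mathbb{L}_r]\otimes_{S_r}U_{[r]}$ to
$\bigoplus_{|A|=r}U_A$. Insert the regular bimodule
$\C[S_r]\cong\bigoplus_{\lambda\vdash r}S^\lambda\otimes(S^\lambda)^*$
between the two tensor factors and sum over $r$.
\end{proof}

\subsection{The formula for the action}

Besides the rank condition in \eqref{eq:act}, the formula
\cite[(4.3.1)]{MS} asks that the set-partition of the top row of $d$
refine that of $x$, and sets $x\cdot d=0$ otherwise. The rank condition
already prevents $d$ from merging two labeled parts. Merging unlabeled
parts, however, must be allowed.

\begin{example}\label{ex:action}
Let $k=2$, $\delta\neq0$ and $x=\{\{1\},\{2\}\}$, with no labels. The
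diagrams $q=\{\{1\},\{1'\},\{2,2'\}\}$ and $b=\{\{1,2,1',2'\}\}$ satisfy
$qbq=q$, and $x\cdot q=\delta x$. The refinement condition would give
$x\cdot b=0$, and hence $((x\cdot q)\cdot b)\cdot q=0\neq x\cdot(qbq)$.
\end{example}

Proposition~\ref{prop:bimod} confirms that \eqref{eq:act} is the correct
reading: it yields exactly the bimodule asserted in
\cite[Theorem~4.11]{MS}.

\subsection{The case $n<k$}

In Theorem~\ref{thm:main}\eqref{main.a}, one cannot in general replace
$U_{k,n}$ by $W_{k,n}$, whatever action of $\Pk$ is used.

\begin{example}\label{ex:small}
Let $n=1$ and $k=2$. As $R_0$ is trivial and $\C[R_1]\cong\C\times\C$,
the module $W_{2,1}\cong\C[R_1]^{\oplus2}$ has dimension $4$ and
centralizer $\Mat_2(\C)\times\Mat_2(\C)$. In contrast, $\dim U_{2,1}=5$.

Next, $U_{2,2}$ is the sum of two trivial modules (no labels), three
copies of $\C^2$ (one label) and two further non-isomorphic
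one-dimensional modules (two labels). By Theorem~\ref{thm:main}, a
semi-simple $\mathcal{P}_2(\delta)$ is thus isomorphic to
$\Mat_2(\C)\times\Mat_3(\C)\times\C\times\C$. This algebra has no
quotient isomorphic to $\End_{R_1}(W_{2,1})$.
\end{example}

The following does hold for all $n$ and $k$. By
Proposition~\ref{prop:ind}, the module $W_{k,n}$ is the image of an
idempotent endomorphism of $U_{k,n}$. If $\Pk$ is semi-simple, then, by
Theorem~\ref{thm:main}\eqref{main.a}, this endomorphism comes from an
idempotent $e\in J_n$, and
\begin{displaymath}
\End_{R_n}(W_{k,n})\cong eJ_ne=e\Pk e.
\end{displaymath}

\end{document}
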